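\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\s}{\sigma}
\newcommand{\tm}{\mathrm{t}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bl}{\boldsymbol{l}}

\title[Galois distinction and reduction to level zero]
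{Galois distinction for cuspidal representations of $\GL_n(F)$:
a short proof of the reduction to level zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F/F_0$ be a quadratic extension of non-Archimedean local fields of odd
residual characteristic $p$. Kurinczuk, Matringe and S\'echerre have shown that
the question of whether a cuspidal representation of $\GL_n(F)$, with
coefficients of characteristic not $p$, is distinguished by $\GL_n(F_0)$ reduces
to the same question in level $0$. We give a shorter proof. It obtains the
required extension of the Heisenberg representation by comparing the signatures
of a left and a right multiplication on a finite bimodule. It also shows that
their normalization of this extension sometimes has to be modified by an
unramified quadratic character.
\end{abstract}

\maketitle

\section{Introduction}

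\subsection{}

Let $F/F_0$ be a quadratic extension of non-Archimedean local fields of residual
characteristic $p\neq2$. Its Galois involution $\s$ acts on $G=\GL_n(F)$, with
fixed points $G^\s=\GL_n(F_0)$. We consider smooth representations over an
algebraically closed field $R$ whose characteristic is not $p$, and may be $0$.
A representation $\pi$ of $G$ is \emph{distinguished} if
$\Hom_{G^\s}(\pi,R)\neq0$, and \emph{$\s$-selfdual} if its contragredient is
isomorphic to $\pi\circ\s$.

\subsection{}

Hakim and Murnaghan \cite{HM} studied the distinction of tame cuspidal complex
representations through their inducing data. For arbitrary cuspidal
representations of $G$ and arbitrary $R$, the types of Bushnell and Kutzko
\cite{BK,Vig,MS} play the same role:
\begin{enumerate}
\item a $\s$-selfdual cuspidal representation contains a $\s$-selfdual type
\cite{AKMSS};
\item its distinction can be tested on a particular such type, called generic
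\cite{AKMSS,Sec}.
\end{enumerate}
S\'echerre \cite{Sec} used these facts to treat supercuspidal representations.
Kurinczuk, Matringe and S\'echerre \cite{KMS} then reduced the case of all
cuspidal representations to level $0$. That reduction is the first step of their
recent classification \cite{KMS2}, and it is the subject of this note.

\subsection{}

Fix a $\s$-selfdual endo-class $\Theta$ whose degree divides $n$, and put
$m=n/\deg(\Theta)$. The tame parameter field $T$ of $\Theta$ carries an
involution extending $\s$, with fixed field $T_0$ (see \S\ref{selfdual}). We
prove the following result, which is \cite{KMS} Theorem 1.1 together with the
twisting property included in its restatement in \cite{KMS} \S4.11.

\begin{theo}\label{main}
\begin{enumerate}
\item There is a canonical bijection $\pi\mapsto\pi_\tm$ between isomorphism
classes of cuspidal representations of $G$ of endo-class $\Theta$ and
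isomorphism classes of level $0$ cuspidal representations of $\GL_m(T)$.
\item One of $\pi$, $\pi_\tm$ is $\s$-selfdual if and only if the other is.
\item $\pi$ is distinguished by $\GL_n(F_0)$ if and only if $\pi_\tm$ is
distinguished by $\GL_m(T_0)$.
\item For every tamely ramified character $\mu$ of $F^\times$, one has
$(\pi\mu)_\tm\simeq\pi_\tm(\mu\circ\Nm_{T/F})$.
\end{enumerate}
\end{theo}

The meaning of ``canonical'' is made precise in \S\ref{canonical}. The further
compatibility with supercuspidal support is a separate proposition of
\cite{KMS}, which we do not discuss.

\subsection{}

The representation $\pi$ is induced from a representation $\kappa\otimes\tau$ of
the normalizer $J$ of a simple character. Here $\kappa$ extends the Heisenberg
representation $\eta$ of a normal pro-$p$-subgroup $J^1$, and $\tau$ is a
representation of $J/J^1$. This quotient is isomorphic to the corresponding one
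for $\GL_m(T)$ in level $0$, and $\pi_\tm$ is obtained by transporting $\tau$.
The difficulty is to find a canonical $\kappa$ which is $\s$-selfdual and
distinguished.

In \cite{KMS} \S\S4.4--4.6, such a $\kappa$ is built from the case $m=1$ by means
of Iwahori decompositions and the transfer of simple characters. The case $m=1$
is taken from \cite{Sec} Propositions 7.9 and 9.4, whose proofs are different for
ramified and unramified $T/T_0$.

We treat all cases at once, and use none of these results. Let $\kappa_p$ be the
$\s$-selfdual extension whose determinant has $p$-power order. The obstruction to
its distinction is the signature of the conjugation action of $J^\s$ on a finite
group $W^-$ (Lemma \ref{signature}). This group is a bimodule, and on it left and
right multiplication have the same signature. So the obstruction vanishes on the
maximal compact subgroup of $J^\s$ (Lemma \ref{even}), and what is left of it is
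removed by an unramified quadratic twist.

There is a second simplification. The independence of $\pi_\tm$ from the choice
of a simple stratum is proved in \cite{KMS} \S4.13 by another reduction to $m=1$,
using that intertwining implies conjugacy. We get it from the remark that the
relevant norm map is a power map on the centre of $J/J^1$.

\subsection{}

The quadratic twist cannot always be avoided. Proposition 1.2 of \cite{KMS}
asserts that $\kappa_p$ itself is distinguished, and Example \ref{example} shows
that this can fail when $n=2$. (We quote \cite{KMS} in its arXiv version of
October 2023, and have not compared it with the journal text.) The statement of
their main theorem is unaffected. Whenever $\kappa_p$ is distinguished, our
bijection is exactly theirs.

\subsection{}

The outline of the construction of $\pi_\tm$ is that of \cite{KMS}, which builds
on \cite{BH} Section 3. Polarizing a Heisenberg group by an involution, and the
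quadratic character that results, are familiar from \cite{HM}, following
G\'erardin \cite{Ger}; see also \cite{Sec} Section 6. Extensions with determinant
of $p$-power order, and signature characters as a means of comparing extensions,
are used by Blondel, Henniart and Stevens \cite{BHS}. Lemmas \ref{pprimary} and
\ref{signature} adapt these ideas. We have not seen the argument of Lemma
\ref{even} elsewhere.

\medskip
\begin{center}\textbf{Structure of the paper}\end{center}
\medskip

Section \ref{notation} fixes notation. Section \ref{basic} states the results we
take from the literature: the theory of simple types, and facts (1) and (2)
above. They are also the starting point of \cite{KMS}, and no result of that
paper is used. The extension is constructed in Section \ref{extension}, and
Theorem \ref{main} is proved in Section \ref{reduction}.

\section{Notation}\label{notation}

\subsection{}

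The ring of integers of a local field $K$ is $\oo_K$, and its maximal ideal is
$\fp_K$. The radical of a hereditary order $\fa$ is $\fp_\fa$, and
$\bar\fa=\fa/\fp_\fa$. Cuspidal representations are irreducible by convention.
For a character $\mu$ of $F^\times$, the twist of $\pi$ by $\mu\circ\det$ is
written $\pi\mu$. Simple characters are taken with respect to a $\s$-invariant
character of $F$ of conductor $\fp_F$.

\subsection{}

Let $K$ be a group on which $\s$ acts, with fixed points $K^\s$. For a
representation $\rho$ of $K$, put $\rho^{\vee\s}=\rho^\vee\circ\s$. We call
$\rho$ \emph{$\s$-selfdual} if $\rho^{\vee\s}\simeq\rho$, and
\emph{distinguished} if $\Hom_{K^\s}(\rho,R)\neq0$.

If $N$ is a $\s$-stable normal pro-$p$-subgroup of $K$, then
\begin{equation}\label{lift}
K^\s\to(K/N)^\s\quad\text{is surjective.}
\end{equation}
Indeed, suppose that $x^{-1}\s(x)\in N$. As $p$ is odd, this element has a unique
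square root $y$ in $N$. Then $\s(y)=y^{-1}$, and $xy$ is fixed by $\s$.

\section{Basic results}\label{basic}

\subsection{}

Let $[\fa,\beta]$ be a maximal simple stratum in $\Mat_n(F)$. Thus $E=F[\beta]$
is a field, its centralizer $B$ is isomorphic to $\Mat_m(E)$ with $m=n/[E:F]$,
and $\fb=\fa\cap B$ is a maximal order of $B$, with
$\fp_\fb=\fp_\fa\cap B$. Let $T/F$ be the maximal tamely ramified subextension of
$E/F$, and write $[E:T]=p^e$. The fields $E$ and $T$ have the same residue field
$\bl$, and $\bar\fb\simeq\Mat_m(\bl)$.

Let $\theta\in\Cc(\fa,\beta)$ be a simple character, defined on the group $H^1$,
and let $J$ be its normalizer in $G$. For the following facts, see \cite{BK}
\S\S3.1--3.4, 5.1, \cite{BH} \S\S2.1, 2.6, 3.2 and, in the modular case,
\cite{MS} Section 2. Part (2) is in \cite{BK} \S3.1.

\begin{prop}\label{structure}
\begin{enumerate}
\item The group $J$ has a largest compact subgroup $J^0$ and a largest normal
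pro-$p$-subgroup $J^1$. One has $J=E^\times J^0$, $J^0=\fb^\times J^1$ and
$J^1\cap B=1+\fp_\fb$.
\item One has $H^1=1+\fh$ and $J^1=1+\fj$, where
$\fh\subseteq\fj\subseteq\fp_\fa$ are $\fb$-bimodules and $\fj\fj\subseteq\fh$.
\item The pairing $\langle x,y\rangle=\theta(xyx^{-1}y^{-1})$ on $J^1/H^1$ is
alternating and non-degenerate. There is a unique irreducible representation
$\eta$ of $J^1$ containing $\theta$. Its dimension is $d=(J^1:H^1)^{1/2}$, and it
extends to $J$.
\item If also $\theta\in\Cc(\fa',\beta')$, then $\fa'=\fa$, the field
$E'=F[\beta']$ has the same degree as $E$, and its maximal tamely ramified
subextension is $J^1$-conjugate to $T$.
\end{enumerate}
\end{prop}

We put
\[
\Gamma=J/J^1,\qquad \Gamma^0=J^0/J^1=\bar\fb^\times\simeq\GL_m(\bl),\qquad
Z=E^\times/(1+\fp_E).
\]
By (1), we have $\Gamma=Z\Gamma^0$ and $Z\cap\Gamma^0=\bl^\times$, and $Z$ is the
centre of $\Gamma$. The group $J/J^0$ is infinite cyclic, generated by any
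uniformizer $\varpi$ of $E$. A character of $J$ is \emph{unramified} if it is
trivial on $J^0$.

\subsection{}

Call a representation of $\Gamma$ \emph{cuspidal} if its restriction to
$\Gamma^0$ is irreducible and cuspidal. The classification of cuspidal
representations (\cite{BK} Chapters 6 and 8, \cite{MS} Section 3) reads as
follows.

\begin{prop}\label{classification}
Let $\kappa$ be an extension of $\eta$ to $J$. Then
$\tau\mapsto\ind_J^G(\kappa\otimes\tau)$ is a bijection between isomorphism
classes of cuspidal representations of $\Gamma$ and isomorphism classes of
cuspidal representations of $G$ having the same endo-class as $\theta$.
\end{prop}

Level $0$ is the case $\beta=0$. There $\fa$ is a maximal order,
$H^1=J^1=1+\fp_\fa$, and $\theta$ is trivial.

\subsection{}\label{selfdual}

An endo-class is \emph{$\s$-selfdual} if it is stable under
$\theta\mapsto\theta^{-1}\circ\s$. The stratum $[\fa,\beta]$ is
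\emph{$\s$-selfdual} if $\s(\fa)=\fa$ and $\s(\beta)=-\beta$. In that case $\s$
acts on $E$, $T$ and $\bar\fb$. We write $T_0$ for its fixed field in $T$, so
that $T\simeq T_0\otimes_{F_0}F$, and $\bl_0$ for the residue field of $T_0$.
The next proposition comes from \cite{AKMSS} Section 4; see also \cite{Sec}
Section 5.

\begin{prop}\label{sdchar}
\begin{enumerate}
\item A $\s$-selfdual maximal simple character $\theta$ belongs to
$\Cc(\fa,\beta)$ for some $\s$-selfdual stratum $[\fa,\beta]$. For any such
stratum, there is an isomorphism of $\bl$-algebras $\bar\fb\simeq\Mat_m(\bl)$
under which $\s$ becomes:
\begin{enumerate}
\item the entrywise action of the generator of $\mathrm{Gal}(\bl/\bl_0)$, if
$T/T_0$ is unramified;
\item conjugation by $\diag(-1,\dots,-1,1,\dots,1)$, with $-1$ repeated
$i\leqslant m/2$ times, if $T/T_0$ is ramified.
\end{enumerate}
\item Call $\theta$ \emph{generic} in case {\rm(a)}, and in case {\rm(b)} if
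$i=\lfloor m/2\rfloor$. For a $\s$-selfdual endo-class $\Theta$ of degree
dividing $n$, the generic $\s$-selfdual maximal simple characters of $G$ of
endo-class $\Theta$ exist and form a single $G^\s$-conjugacy class.
\end{enumerate}
\end{prop}

Our last ingredient is \cite{Sec} Theorems 4.1 and 10.3. Part (2) is also proved
in \cite{AKMSS} Section 6.

\begin{theo}\label{types}
Let $\pi=\ind_J^G(\kappa\otimes\tau)$ be as in Proposition \ref{classification}.
\begin{enumerate}
\item If $\pi$ is distinguished, then it is $\s$-selfdual.
\item Suppose that $\theta$ is $\s$-selfdual and generic, and that
$\kappa\otimes\tau$ is $\s$-selfdual. If $\pi$ is distinguished, then so is
$\kappa\otimes\tau$.
\end{enumerate}
\end{theo}

\section{Extending the Heisenberg representation}\label{extension}

In this section, $\theta\in\Cc(\fa,\beta)$ is a $\s$-selfdual maximal simple
character, not necessarily generic, and $[\fa,\beta]$ is $\s$-selfdual. The
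groups $H^1$, $J^1$, $J^0$, $J$ are then $\s$-stable, and $\eta$ is $\s$-selfdual
by its uniqueness. As $p$ is odd, we can choose a uniformizer $\varpi$ of $E$
with $\s(\varpi)=\pm\varpi$.

\subsection{}

We first single out one extension of $\eta$.

\begin{lemm}\label{pprimary}
Up to isomorphism, $\eta$ has a unique $\s$-selfdual extension $\kappa_p$ to $J$
whose determinant has $p$-power order.
\end{lemm}

\begin{proof}
The characters of $\Gamma$ act simply transitively, by twisting, on the
isomorphism classes of extensions of $\eta$. We have
$\det(\kappa\xi)=\xi^d\det\kappa$, and $d$ is a power of $p$.

Take any extension $\kappa$. After an unramified twist we have
$\det\kappa(\varpi)=1$, so that $\det\kappa$ has finite order. Its prime-to-$p$
part is trivial on $J^1$, and is the $d$th power of one of its own powers, say
$\xi$. Replacing $\kappa$ by $\kappa\xi^{-1}$, we may assume that $\det\kappa$
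has $p$-power order.

The extensions with this property are the $\kappa\mu$, where $\mu$ runs over the
group $X$ of characters of $\Gamma$ of $p$-power order. As $p$ is odd, characters
of $\GL_m(\bl)$ factor through the determinant and have order prime to $p$. So
the elements of $X$ are unramified, and hence $\s$-invariant. Write
$\kappa^{\vee\s}\simeq\kappa\mu_0$ with $\mu_0\in X$. Then $\kappa\mu$ is
$\s$-selfdual if and only if $\mu^2=\mu_0$, and this equation has exactly one
solution in $X$.
\end{proof}

Let $\omega$ be the unramified character of $J$ with $\omega(\varpi)=-1$. Both
$\kappa_p$ and $\kappa_p\omega$ are $\s$-selfdual. We will prove:

\begin{prop}\label{key}
At least one of $\kappa_p$ and $\kappa_p\omega$ is distinguished.
\end{prop}

\subsection{}

Since $\fj\fj\subseteq\fh$, the map $1+x\mapsto x$ identifies $J^1/H^1$ with the
additive group
\[
W=\fj/\fh,
\]
compatibly with $\s$ and with conjugation by $J$. As $W$ has odd order, it is the
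direct sum of the subgroups $W^+$ and $W^-$ on which $\s$ acts by $1$ and $-1$.
For $g\in J^\s$, let $\varepsilon(g)$ be the signature of the permutation
$x\mapsto gxg^{-1}$ of $W^-$. We view $\varepsilon$ as a character of $J^\s$ with
values in $R^\times$.

\begin{lemm}\label{signature}
The $(J^1)^\s$-invariant linear forms on $\kappa_p$ form a line, on which $J^\s$
acts by $\varepsilon$.
\end{lemm}

\begin{proof}
The values of $\theta$ are $p$-power roots of unity, and
$\theta\circ\s=\theta^{-1}$. Hence $\theta$ is trivial on $(H^1)^\s$, and the
identity $\langle\s x,\s y\rangle=\langle x,y\rangle^{-1}$ shows that $W^+$ and
$W^-$ are totally isotropic. Being complementary, they both have order $d$.

By \eqref{lift}, the preimage of $W^+$ in $J^1$ is $L=H^1(J^1)^\s$. Let
$\theta_L$ be the character of $L$ that extends $\theta$ and is trivial on
$(J^1)^\s$. The representation $\Ind_L^{J^1}\theta_L$ contains $\theta$ and has
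dimension $d$, so it is isomorphic to $\eta$. We realize $\eta$ and $\kappa_p$ on
this space of functions, with $J^1$ acting by right translations.

Since $H^1$ acts on $\eta$ by $\theta$, Frobenius reciprocity gives
\[
\Hom_{(J^1)^\s}(\eta,R)=\Hom_L(\eta,\theta_L)\simeq\Hom_{J^1}(\eta,\eta).
\]
This is a line, spanned by $\Lambda:f\mapsto f(1)$. There is therefore a
character $\chi$ of $J^\s$ such that $\Lambda\circ\kappa_p(g)=\chi(g)\Lambda$.
The restriction of $\kappa_p$ to $(J^1)^\s$ is semisimple, so the character
attached in the same way to $\kappa_p^\vee$ is $\chi^{-1}$. But $\kappa_p$ and
$\kappa_p^\vee$ have isomorphic restrictions to $J^\s$. Thus $\chi^2=1$.

For $g\in J^\s$ and $x\in J^1$, we have
\[
(\kappa_p(g)f)(x)=\Lambda(\kappa_p(xg)f)=\chi(g)\,f(g^{-1}xg).
\]
Choose representatives of $J^1/L\simeq W^-$, and take the basis of functions
that are supported on one coset and equal to $1$ at its representative. In this
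basis the matrix of $\chi(g)^{-1}\kappa_p(g)$ is monomial. Its non-zero entries
are values of $\theta$, and its underlying permutation is conjugation by $g$ on
$W^-$. Taking determinants, we find that $\chi(g)^d\varepsilon(g)$ is a $p$-power
root of unity. It is also a sign, so it equals $1$. As $d$ is odd,
$\chi=\varepsilon$.
\end{proof}

\subsection{}

The following lemma is the main point.

\begin{lemm}\label{even}
The character $\varepsilon$ is trivial on $(J^0)^\s$.
\end{lemm}

\begin{proof}
We have $\fp_\fb\subseteq\fj$ and $\fj\fj\subseteq\fh$. So $W$ is a bimodule over
$\bar\fb$, with $\s(axb)=\s(a)\s(x)\s(b)$, and the conjugation action of $J^0$ on
$W$ is that of its quotient $\bar\fb^\times$ on this bimodule. Identify $\bar\fb$
with $\Mat_m(\bl)$ as in Proposition \ref{sdchar}. The matrix units then satisfy
$\s(e_{jk})=\pm e_{jk}$ and $\s(e_{jj})=e_{jj}$.

The group $(\bar\fb^\times)^\s$ is $\GL_m(\bl_0)$ or
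$\GL_i(\bl_0)\times\GL_{m-i}(\bl_0)$. It is generated by elements of order $p$,
which act on $W^-$ by even permutations, together with the diagonal matrices
\[
g=1+(\zeta-1)e_{jj},\qquad \zeta\in\bl_0^\times,\quad\zeta\neq1,\quad
1\leqslant j\leqslant m.
\]
Fix such a $g$. For each $k$, the map $x\mapsto e_{kj}\,x\,e_{kj}$ commutes with
$\s$, because the two signs cancel. It gives a bijection
\[
e_{jj}W^-e_{kk}\longrightarrow e_{kk}W^-e_{jj},
\]
with inverse $y\mapsto e_{jk}\,y\,e_{jk}$. Taking the direct sum over $k$, we see
that $e_{jj}W^-$ and $W^-e_{jj}$ have the same order, say $N$.

The permutation $x\mapsto gx$ of $W^-$ fixes the $d/N$ points with $e_{jj}x=0$,
and each of its other cycles has length equal to the order of $\zeta$. The same
holds for $x\mapsto xg$, whose fixed points are given by $xe_{jj}=0$. These two
permutations have the same cycle type, so $x\mapsto gxg^{-1}$ is even.
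\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Since $\s(\varpi)=\pm\varpi$, we have $\varpi^2\in J^\s$, and conjugation by
$\varpi$ preserves $W^-$. So $\varpi^2$ acts on $W^-$ as the square of a
permutation, and $\varepsilon(\varpi^2)=1$. With Lemma \ref{even}, this shows that
$\varepsilon$ factors through the image of $J^\s$ in the group
$J/\langle\varpi^2\rangle J^0$ of order $2$. Hence $\varepsilon$ is trivial or is
the restriction of $\omega$, and we conclude by Lemma \ref{signature}.
\end{proof}

\begin{defi}\label{defkappa}
We put $\kappa_\theta=\kappa_p$ if $\kappa_p$ is distinguished, and
$\kappa_\theta=\kappa_p\omega$ otherwise.
\end{defi}

This extension of $\eta$ is $\s$-selfdual and distinguished, and it depends only
on $\theta$.

\subsection{}

The second case of Definition \ref{defkappa} does occur. The following example is
not used in the proof of Theorem \ref{main}.

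\begin{exem}\label{example}
Suppose that $R$ does not have characteristic $2$, that $F/F_0$ is ramified, and
that the residue field $\boldsymbol{k}$ of $F$ has $q\equiv3\pmod4$ elements. Let
$t$ be a uniformizer of $F$ with $\s(t)=-t$. Take $n=2$ and
\[
z=\begin{pmatrix}0&t\\-t^{-1}&0\end{pmatrix},\qquad \beta=t^{-2}z.
\]
Then $z^2=-1$ and $\s(z)=-z$, so $E=F[z]$ is unramified and quadratic over $F$,
and $\s(\beta)=-\beta$. Let $\fa$ be the unique maximal order containing $\oo_E$.
The simple stratum $[\fa,\beta]$ is $\s$-selfdual, with $\fj=t\fa$ and
$\fh=t\oo_E+t^2\fa$. The set $\Cc(\fa,\beta)$ has $q^2$ elements, an odd number,
so the involution $\theta\mapsto\theta^{-1}\circ\s$ fixes some $\theta$ in it.

The uniformizer $\varpi=tz$ of $E$ lies in $J^\s$, and conjugation by $\varpi$ is
$-1$ on $W\simeq\Mat_2(\boldsymbol{k})/\boldsymbol{k}[z]$. As $W^-$ has $q$
elements, we get
\[
\varepsilon(\varpi)=(-1)^{(q-1)/2}=-1.
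\]
By Lemmas \ref{pprimary} and \ref{signature}, no $\s$-selfdual and distinguished
extension of $\eta$ has determinant of $p$-power order.
\end{exem}

\section{Reduction to level zero}\label{reduction}

In this section, $\theta$ is a generic $\s$-selfdual maximal simple character of
endo-class $\Theta$, and $[\fa,\beta]$ is a $\s$-selfdual stratum with
$\theta\in\Cc(\fa,\beta)$.

\subsection{}

We begin by passing from $G$ to $\Gamma$.

\begin{prop}\label{dictionary}
Let $\tau$ be a cuspidal representation of $\Gamma$, and put
$\pi=\ind_J^G(\kappa_\theta\otimes\tau)$.
\begin{enumerate}
\item $\pi$ is $\s$-selfdual if and only if $\tau$ is $\s$-selfdual.
\item $\pi$ is distinguished if and only if $\tau$ is distinguished.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\lambda=\kappa_\theta\otimes\tau$. The representation
$\pi^\vee=\Ind_J^G\lambda^\vee$ is irreducible, hence equal to
$\ind_J^G\lambda^\vee$. As $\kappa_\theta$ is $\s$-selfdual, we get
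$\pi^{\vee\s}\simeq\ind_J^G(\kappa_\theta\otimes\tau^{\vee\s})$. So (1) follows
from Proposition \ref{classification}.

By Lemma \ref{signature}, the $(J^1)^\s$-coinvariants of $\kappa_\theta$ form a
line, and $J^\s$ acts trivially on it since $\kappa_\theta$ is distinguished.
Using \eqref{lift}, we deduce that
\begin{equation}\label{hom}
\Hom_{J^\s}(\lambda,R)\simeq\Hom_{\Gamma^\s}(\tau,R).
\end{equation}
If $\tau$ is distinguished, pick a non-zero $\Lambda$ in the left-hand side. Then
$f\mapsto\sum_{h\in J^\s\backslash G^\s}\Lambda(f(h))$ is a non-zero
$G^\s$-invariant linear form on $\pi$.

Conversely, let $\pi$ be distinguished. By Theorem \ref{types}(1) and part (1),
the representation $\tau$ is $\s$-selfdual, and hence so is $\lambda$. Theorem
\ref{types}(2) and \eqref{hom} now show that $\tau$ is distinguished.
\end{proof}

\subsection{}\label{levelzero}

We now set up the level $0$ side. If $T/T_0$ is unramified, put $y=1$. Otherwise,
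let $t$ be a uniformizer of $T$ with $\s(t)=-t$, and put
$y=\diag(t,\dots,t,1,\dots,1)$, with $t$ repeated $\lfloor m/2\rfloor$ times. The
maximal order $\fa_\tm=y^{-1}\Mat_m(\oo_T)y$ is $\s$-stable and does not depend
on $t$. Conjugation by $y$ identifies $\bar\fa_\tm$ with $\Mat_m(\bl)$. In these
coordinates, $\s$ acts by the same formula as it does on $\bar\fb$ in Proposition
\ref{sdchar}.

So the trivial character of $J^1_\tm=1+\fp_{\fa_\tm}$ is a generic $\s$-selfdual
maximal simple character of $\GL_m(T)$, relative to $T/T_0$. Its normalizer is
$J_\tm=T^\times\fa_\tm^\times$, and Definition \ref{defkappa} attaches to it the
trivial character of $J_\tm$. Propositions \ref{classification} and
\ref{dictionary} therefore apply to the level $0$ cuspidal representations of
$\GL_m(T)$, with $\Gamma$, $\Gamma^0$, $Z$ replaced by
\[
\Gamma_\tm=J_\tm/J^1_\tm,\qquad\Gamma^0_\tm=\bar\fa_\tm^\times,\qquad
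Z_\tm=T^\times/(1+\fp_T).
\]

\subsection{}\label{iso}

To compare $\Gamma$ with $\Gamma_\tm$, we use a standard property of wild norms.

\begin{lemm}\label{norm}
The norm $\Nm_{E/T}$ induces an isomorphism $Z\to Z_\tm$. Its composite with the
inclusion of $Z_\tm$ in $Z$ is $z\mapsto z^{p^e}$.
\end{lemm}

\begin{proof}
The extension $E/T$ is totally ramified of degree $p^e$. The norm maps $1+\fp_E$
into $1+\fp_T$ and uniformizers to uniformizers. It raises the roots of unity of
order prime to $p$, which lie in $T$, to the power $p^e$. This gives the
isomorphism.

It remains to check the formula at $\varpi$. The minimal polynomial of $\varpi$
over $T$ is an Eisenstein polynomial of odd degree $p^e$, so its constant term is
$-\Nm_{E/T}(\varpi)$. Evaluated at $\varpi$, its intermediate terms have valuation
greater than that of $\varpi^{p^e}$. Hence
$\Nm_{E/T}(\varpi)\in\varpi^{p^e}(1+\fp_E)$.
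\end{proof}

Let $\varphi:\bar\fb\to\bar\fa_\tm$ be a ring isomorphism that is
$x\mapsto x^{p^e}$ on the centre $\bl$. It agrees with the norm on
$Z\cap\Gamma^0=\bl^\times$. So there is a unique group isomorphism
\[
\Phi:\Gamma\longrightarrow\Gamma_\tm
\]
equal to $\Nm_{E/T}$ on $Z$ and to $\varphi$ on $\Gamma^0$. By the Skolem--Noether
theorem, another choice of $\varphi$ changes $\Phi$ by an inner automorphism.

We take for $\varphi$ the map raising matrix entries to the power $p^e$, in the
coordinates of Proposition \ref{sdchar} and \S\ref{levelzero}. This map commutes
with $\s$, and so does $\Nm_{E/T}$. Thus $\Phi$ is $\s$-equivariant.

\subsection{}

We now prove Theorem \ref{main}, except for the word ``canonical'', which is
dealt with in \S\ref{canonical}. For $\tau$ a cuspidal representation of
$\Gamma$, put
\[
\pi=\ind_J^G(\kappa_\theta\otimes\tau),\qquad
\pi_\tm=\ind_{J_\tm}^{\GL_m(T)}(\tau\circ\Phi^{-1}).
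\]
Since $\varphi$ is a ring isomorphism, $\Phi$ matches the cuspidal
representations of $\Gamma$ with those of $\Gamma_\tm$. Proposition
\ref{classification}, applied on both sides, shows that $\pi\mapsto\pi_\tm$ is a
bijection. Since $\Phi$ is $\s$-equivariant, Proposition \ref{dictionary},
applied on both sides, gives (2) and (3).

For (4), the character $\mu\circ\det$ is trivial on $J^1$, and twisting $\pi$ by
$\mu$ amounts to twisting $\tau$ by this character. The same holds on the level
$0$ side. For $x\in B^\times$, we have
$\det x=\Nm_{T/F}(\Nm_{E/T}(\det\nolimits_E x))$. So it suffices to check that
\[
\Nm_{E/T}(\det\nolimits_E x)\equiv\det\nolimits_T\Phi(x)\pmod{1+\fp_T}
\]
for $x\in E^\times$ and for $x\in\fb^\times$. In the first case both sides are
$\Nm_{E/T}(x)^m$. In the second case both reduce to $(\det\bar x)^{p^e}$ in
$\bl^\times$, where $\bar x$ is the image of $x$ in $\GL_m(\bl)$. This proves (4).

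\subsection{}\label{canonical}

The only remaining choice is that of the pair $(\theta,\beta)$. Let
$(\theta',\beta')$ be a second choice, with fields $T'\subseteq E'$.

\begin{prop}
There is a unique isomorphism $\iota:T\to T'$ induced by conjugation by an
element of $G$ carrying $\theta$ to $\theta'$. It commutes with $\s$, and it
identifies the two representations $\pi_\tm$ attached to any $\pi$.
\end{prop}

\begin{proof}
By Propositions \ref{sdchar}(2) and \ref{structure}(4), some $g\in G$ carries
$\theta$ to $\theta'$ and $T$ to $T'$. Two such elements differ by an element of
$J$ normalizing $T$. This element acts trivially on $T^\times/(1+\fp_T)$, which
is central in $\Gamma$. As $T/F$ is tamely ramified, it acts trivially on $T$. So
$\iota$ is unique. It commutes with $\s$ because $\s(g)$ has the same two
properties as $g$.

The whole construction is compatible with conjugation by $G^\s$, so we may assume
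that $\theta'=\theta$. Then $\Gamma$, $\kappa_\theta$ and $\tau$ are the same for
both choices. Moreover $\iota$ is conjugation by an element of $J^1$. Identifying
$T'$ with $T$ by $\iota$, we thus get the same embedding of $Z_\tm$ in $\Gamma$,
and the same embedding of $\bl$ in $\bar\fa$, for both choices.

We now compare the two versions of $\Phi$. By Lemma \ref{norm}, both are given on
the centre $Z$ of $\Gamma$ by the $p^e$th power map onto its subgroup $Z_\tm$. The
subring $\bar\fb$ of $\bar\fa$ is the additive span of the image of $J^0$, so it
does not depend on $\beta$, and the same $\varphi$ can be used for both choices.
The two isomorphisms $\Phi$ are then equal.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rema}
The isomorphism $\Phi$ is the one used in \cite{KMS} \S4.10. When an extension
with the properties listed in \cite{KMS} Proposition 1.2 exists, Lemma
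\ref{pprimary} shows that it is $\kappa_p$, and then $\kappa_\theta=\kappa_p$. So
the two bijections coincide in that case.
\end{rema}

\end{document}
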